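\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\RRR{{\mathbb R}}
\newcommand\DDD{{\mathbb D}}
\newcommand\V{{\mathbf V}}
\newcommand\MA{\mathrm{MA}}
\newcommand\CH{\mathrm{CH}}
\newcommand\dom{\mathrm{dom}}
\newcommand\dir{\mathrm{dir}}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Locally Connected HL Compacta\\ and Indestructible Weakly Luzin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kunen's theorem that $\MA + \neg\CH$ does not
make all locally connected hereditarily Lindel\"of compacta metrizable.
\end{abstract}

\section{Introduction}
\label{sec-intro}

By a compactum we mean a compact Hausdorff space; HL and HS abbreviate
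``hereditarily Lindel\"of'' and ``hereditarily separable''.
In 1969, Filippov \cite{Fil} obtained a non-metrizable locally connected
HL compactum from a Luzin set. Luzin sets do not exist under
$\MA + \neg\CH$, and M. E. Rudin asked whether this axiom rules out
all such compacta (see \cite{Ny,Gr}). Kunen \cite{Ku} showed that it
does not:

\begin{theorem}[Kunen]
\label{thm-main}
If ZFC is consistent, then so is ZFC $+\ \MA + 2^{\aleph_0} = \aleph_2$
together with the existence of a locally connected compactum which is
HS and HL but not metrizable.
\end{theorem}

Kunen observed that Filippov's construction needs only a
\emph{weakly Luzin} set. He then preserved such a set through a specially
designed iteration for MA, using the method of Avraham and Shelah
\cite{AS} (see also \cite{ARS}, and \cite{No} for a recent application).
Whenever a ccc poset threatens the set, a second poset is inserted to
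destroy the ccc of the first. The second poset is built from CH in the
intermediate model and a chain of elementary submodels, and an induction
on tuples shows that it is ccc and does no damage itself.
Preservation is also needed at limit stages.

The proof given here uses no CH, no elementary submodels, and no
preservation argument along an iteration. One poset of finite conditions
adds a set which is weakly Luzin in \emph{every} further ccc extension,
so that MA may be forced afterwards in the ordinary way.
The poset is ccc by a $\Delta$--system argument and the fact that the
edges of a finite forest can be assigned distinct endpoints.
This is done in Section \ref{sec-force}. Section \ref{sec-space} contains
the topology. There we replace Filippov's circles of rays by circles of
lines, which lets us get HS and HL from one symmetric relation.

Several ideas are borrowed. Section \ref{sec-space} is a variant of
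\cite{Fil} and \cite[\S 2]{Ku}. The device of working with pairs of
points, and asking only one point of each pair to move in a prescribed
direction, is from \cite[Lemma 3.5]{Ku}. The plan of making an example
ccc--indestructible before forcing MA was used for S- and L-spaces by
Abraham and Todor\v cevi\'c \cite{AT} and by Soukup \cite{So}.
Finite approximations to a partition into countably many homogeneous
sets, and the use of graphs without cycles in amalgamating conditions,
both occur in \cite{ARS}. No theorem from these papers is assumed.
Apart from textbook facts, we quote only the usual theorem on forcing MA.

\section{Blowing Up a Weakly Luzin Set}
\label{sec-space}

Let $\DDD$ be the closed unit disc in $\RRR^2$, and let $L$ be the
space of lines through the origin; topologically, $L$ is a circle.
For distinct $z,w \in \RRR^2$, let $\dir(z,w) = \dir(w,z)$ be the element
of $L$ which contains $z - w$.

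\begin{definition}
An uncountable $E \subseteq \RRR^2$ is \emph{weakly Luzin} iff
$\{\dir(z,w) : z,w \in T,\ z \ne w\}$ is dense in $L$ for every
uncountable $T \subseteq E$.
\end{definition}

This is the planar case of Kunen's notion.

\begin{definition}
For $E \subseteq \DDD$, let
\[
X_E = \bigl\{ (z, \langle \ell_e : e \in E \rangle) \in \DDD \times L^E :
z - e \in \ell_e \text{ for all } e \in E \bigr\} .
\]
The coordinate maps are $\pi : X_E \to \DDD$ and
$\lambda_e : X_E \to L$, for $e \in E$.
\end{definition}

$X_E$ is closed in the product, so it is a compactum.
If $\pi(p) \ne e$, then $\lambda_e(p) = \dir(\pi(p), e)$.
Hence $\pi\iv\{z\}$ is a single point when $z \in \DDD \setminus E$, and
is a circle, parametrized by $\lambda_z$, when $z \in E$.

Fix a countable base for $\DDD$ consisting of convex sets and a countable
base for $L$ consisting of open arcs. Below, $B$ ranges over the first and
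$A$ over the second. Put
\[
N(B) = \pi\iv(B), \qquad
N(B,e,A) = \pi\iv(B) \cap \lambda_e\iv(A) \quad (e \in B \cap E).
\]

\begin{lemma}
\label{lemma-space}
Let $p \in X_E$. If $\pi(p) \notin E$, the sets $N(B)$ containing $p$
form a local base at $p$. If $\pi(p) = e \in E$, the sets $N(B,e,A)$
containing $p$ do so. All these sets are connected, so $X_E$ is locally
connected. If $E$ is uncountable, then $X_E$ is not metrizable.
\end{lemma}

\begin{proof}
We use two standard consequences of the fact that a continuous surjection
$f$ between compacta is closed. If $f\iv\{f(p)\} = \{p\}$, then the
preimages of the neighborhoods of $f(p)$ form a local base at $p$.
If all fibers of $f$ are connected, then preimages of connected sets are
connected \cite[6.1.29]{En}.

Taking $f = \pi$ gives the assertions about $N(B)$. For $e \in E$, take
$f = (\pi, \lambda_e)$, which maps $X_E$ onto
$Y = \{(z,\ell) \in \DDD \times L : z - e \in \ell\}$.
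Its fibers are points or circles, and the fiber over each $(e,\ell)$ is a
point. Also, $N(B,e,A)$ is the preimage of $Y \cap (B \times A)$.
This last set is connected, since it is the union of the arc
$\{e\} \times A$ and the segments $(B \cap (e + \ell)) \times \{\ell\}$
for $\ell \in A$, each of which meets the arc.

If $X_E$ is metrizable, then the complement of the diagonal in $X_E^2$ is
Lindel\"of, so countably many of the coordinate maps separate points.
But only $\lambda_e$ separates two points of $\pi\iv\{e\}$, so $E$ is
countable.
\end{proof}

\begin{theorem}
\label{thm-hshl}
If $E \subseteq \DDD$ is weakly Luzin, then $X_E$ is HS and HL.
\end{theorem}

\begin{proof}
Otherwise, $X_E$ contains a left separated or a right separated
$\omega_1$--sequence. Either way, there are points $p_\alpha$ with open
neighborhoods $U_\alpha$, for $\alpha < \omega_1$, such that
\[
\alpha \ne \beta \ \to\
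p_\alpha \notin U_\beta \text{ or } p_\beta \notin U_\alpha .
\]
Shrink each $U_\alpha$ to a member of the local base at $p_\alpha$ given
by Lemma \ref{lemma-space}. The $U_\alpha$ are distinct, so only countably
many have the form $N(B)$. Thus, for some fixed $B$ and $A$, uncountably
many have the form $N(B, e_\alpha, A)$, where
$e_\alpha = \pi(p_\alpha) \in B \cap E$, and these $e_\alpha$ are
distinct. Since $E$ is weakly Luzin, two of them satisfy
$\dir(e_\alpha, e_\beta) \in A$. Then $p_\alpha \in U_\beta$ and
$p_\beta \in U_\alpha$, a contradiction.
\end{proof}

\section{An Indestructible Weakly Luzin Set}
\label{sec-force}

We shall prove:

\begin{theorem}
\label{thm-indes}
Assume $2^{\aleph_1} = \aleph_2$. There is a ccc poset $\PPP$ of size
$\aleph_2$ which adds a set $E \subseteq \DDD$ such that
$\PPP * \mathring\QQQ$ forces ``$E$ is weakly Luzin'' whenever
$\mathring\QQQ$ is a $\PPP$--name for a ccc poset.
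\end{theorem}

A name for a bad subset of $E$ leaves a trace in the ground model $\V$,
namely the graph of those pairs which can be forced into it.
We shall choose a matching inside every possible trace in advance,
and $\PPP$ will deal with all these matchings at once.

\begin{definition}
A graph $\Gamma \subseteq [\omega_1]^2$ is \emph{rich} iff
$\Gamma \ne \emptyset$ and every vertex with a neighbor has uncountably
many neighbors. A \emph{matching} is a pairwise disjoint subset of
$[\omega_1]^2$. Given matchings $M_k$ for $k \in K$, let $H(K)$ be the
multigraph on $\omega_1$ which has an edge $(k,a)$, joining the two points
of $a$, for each $k \in K$ and $a \in M_k$.
\end{definition}

A \emph{forest} is a multigraph without cycles; two edges with the same
ends count as a cycle.

\begin{lemma}
\label{lemma-forest}
Given rich graphs $\Gamma_k$ for $k < \omega_2$, there are uncountable
matchings $M_k \subseteq \Gamma_k$ such that for each finite
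$K \subseteq \omega_2$, one can turn $H(K)$ into a forest by deleting
countably many edges.
\end{lemma}

\begin{proof}
Define $M_k$ by recursion on $k$. Write $k$ as an increasing union of
countable sets $K_\xi$, for $\xi < \omega_1$. Each $H(K_\xi)$ has
countable degrees, and hence countable components. Recursively choose
$a_\xi = \{x_\xi, y_\xi\} \in \Gamma_k$ so that the components of $x_\xi$
and $y_\xi$ in $H(K_\xi)$ are different, and both miss
$\bigcup_{\eta < \xi} a_\eta$. Richness allows this: first choose $x_\xi$
from the uncountably many vertices which have neighbors, and then choose
$y_\xi$ from its uncountably many neighbors, avoiding a countable set each
time. Let $M_k = \{a_\xi : \xi < \omega_1\}$.

We verify the conclusion by induction on $|K|$, the case $K = \emptyset$
being trivial. Let $k = \max K$ and $J = K \setminus \{k\}$.
In the notation of stage $k$, fix $\gamma$ with $J \subseteq K_\gamma$.
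Then the points $x_\xi, y_\xi$, for $\gamma \le \xi < \omega_1$, lie in
pairwise different components of $H(J)$. Delete from $H(K)$ the edges
$(k, a_\eta)$ with $\eta < \gamma$. Each remaining $(k, a_\xi)$ is now the
only edge leaving the $H(J)$--component of $x_\xi$, so it lies on no
cycle. All remaining cycles are therefore in $H(J)$, and the inductive
hypothesis removes them.
\end{proof}

A \emph{rational interval} is a nonempty open interval with rational
endpoints. A \emph{rational disc} is an open disc contained in $\DDD$,
with rational center and positive rational radius. For a rational
interval $I$, call two rational discs \emph{$I$--aligned} iff every line
meeting both is non-vertical and has slope in $I$. This relation is
symmetric, is absolute, and persists when the discs are shrunk.
Every rational disc contains two $I$--aligned ones: take small discs
around two of its points which lie on a line with slope in $I$.

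Assume now that $2^{\aleph_1} = \aleph_2$. Let
$\langle (\Gamma_k, I_k) : k < \omega_2 \rangle$ list all pairs consisting
of a rich graph and a rational interval, and fix matchings $M_k$ as in
Lemma \ref{lemma-forest}.

\begin{definition}
A condition $p \in \PPP$ consists of a finite $S_p \subseteq \omega_1$,
a rational disc $D_p(\alpha)$ for each $\alpha \in S_p$, and a finite
function $h_p$ with values in $\omega$, whose arguments are edges $(k,a)$
with $k < \omega_2$, $a \in M_k$, and $a \subseteq S_p$. We require:
\begin{itemize}
\item[$(*)$] If $h_p(k,a) = h_p(k,b)$ and $a \ne b$, then $D_p(\alpha)$
and $D_p(\beta)$ are $I_k$--aligned for some $\alpha \in a$ and
$\beta \in b$.
\end{itemize}
Let $q \le p$ iff $S_q \supseteq S_p$, $h_q \supseteq h_p$, and
$D_q(\alpha) \subseteq D_p(\alpha)$ for all $\alpha \in S_p$.
\end{definition}

\begin{lemma}
\label{lemma-ccc}
$\PPP$ is ccc.
\end{lemma}

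\begin{proof}
Fix an uncountable family of conditions, and let $K_p$ be the finite set
of those $k$ which occur in $\dom(h_p)$. Thin the family so that the $S_p$
form a $\Delta$--system with root $S$ and the $K_p$ form a
$\Delta$--system with root $K$. Delete countably many edges from $H(K)$,
including all those which meet $S$, so as to leave a forest $F$.
Discarding countably many conditions, we may assume that no
$S_p \setminus S$ contains an end of a deleted edge. So, for each $p$ in
the family,
\[
(k,a) \in \dom(h_p) \ \&\ k \in K \ \&\ a \not\subseteq S
\quad\to\quad (k,a) \in F . \tag{$\dag$}
\]
Since $S$ and $K$ are finite and there are only countably many rational
discs, the family contains distinct $p,q$ for which there is a bijection
$\alpha \mapsto \alpha'$ from $S_p$ onto $S_q$, fixing $S$ pointwise,
such that
\[
D_q(\alpha') = D_p(\alpha) \qquad\text{and}\qquad h_q(k,a') = h_p(k,a)
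\]
for all $\alpha \in S_p$, $k \in K$, and $a \in [S_p]^2$. Here $a'$ is the
image of $a$, and one side of the second equation is defined iff the other
is.

The edges of $F$ in $\dom(h_p)$ form a finite forest. Choose a root in
each of its components, and assign to each edge the end which is farther
from the root. Different edges get different ends, and none of these is
in $S$. For each such edge $(k,a)$, with assigned end $\alpha$, choose two
$I_k$--aligned rational discs $D_r(\alpha)$ and $D_r(\alpha')$ inside
$D_p(\alpha) = D_q(\alpha')$. At the other points of $S_r = S_p \cup S_q$,
keep the disc given by $p$ or $q$. Let $h_r = h_p \cup h_q$. This is a
function, because a common argument $(k,a)$ has $k \in K$ and
$a \subseteq S$, so that $a' = a$.

Then $r$ is a common extension of $p$ and $q$, provided that it satisfies
$(*)$. The only new instances of $(*)$ have $k \in K$ and
$h_p(k,a) = h_q(k,b')$, where $a, b \in [S_p]^2$ and $a \ne b'$.
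Note that $h_p(k,a) = h_p(k,b)$.

If $a \ne b$, then $(*)$ for $p$ gives $\alpha \in a$ and $\beta \in b$
such that $D_p(\alpha)$ is $I_k$--aligned with
$D_p(\beta) = D_q(\beta')$. The same then holds for the smaller discs
$D_r(\alpha)$ and $D_r(\beta')$.

If $a = b$, then $a \ne a'$, so $a \not\subseteq S$, and $(k,a) \in F$ by
$(\dag)$. If $\alpha$ is the end assigned to this edge, then $D_r(\alpha)$
and $D_r(\alpha')$ were chosen to be $I_k$--aligned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-indes}]
Clearly $|\PPP| = \aleph_2$. Let $G$ be $\PPP$--generic.
A condition can always be extended by adding a point to $S_p$, by
shrinking discs, or by giving a previously unused value to a new edge
with ends in $S_p$. So, by density, $h = \bigcup_{p \in G} h_p$ is defined
on all edges of $H(\omega_2)$; for each $\alpha < \omega_1$, the discs
$D_p(\alpha)$ with $p \in G$ have exactly one common point $e_\alpha$; and
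the $e_\alpha$ are distinct. Let $E = \{e_\alpha : \alpha < \omega_1\}$.
From $(*)$ we get:
\begin{itemize}
\item[$(**)$] If $h(k,a) = h(k,b)$ and $a \ne b$, then for some
$\alpha \in a$ and $\beta \in b$, the points $e_\alpha, e_\beta$ span a
line with slope in $I_k$.
\end{itemize}

Now work in $\V$, and let $\mathring\QQQ$ name a ccc poset.
By Lemma \ref{lemma-ccc}, $\PPP * \mathring\QQQ$ is ccc; in particular, it
forces that $E$ is uncountable. Every nonempty open subset of $L$ contains
all the members of $L$ with slope in some rational interval.
So if the theorem fails, there are $r \in \PPP * \mathring\QQQ$, a
rational interval $I$, and a name $\mathring Z$ such that $r$ forces:
$\mathring Z \subseteq \omega_1$ is uncountable, and no two points
$e_\alpha, e_\beta$ with $\alpha, \beta \in \mathring Z$ span a line with
slope in $I$. Let
\[
\Gamma = \{ a \in [\omega_1]^2 :
\exists s \le r \; [\, s \Vdash a \subseteq \mathring Z \,] \} .
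\]
Then $\Gamma$ is rich. It is clearly nonempty, and if $s \le r$ forces
$\alpha \in \mathring Z$, then $s$ forces that all other elements of the
uncountable set $\mathring Z$ are $\Gamma$--neighbors of $\alpha$.

Fix $k$ with $(\Gamma_k, I_k) = (\Gamma, I)$. For each
$a \in M_k \subseteq \Gamma$, choose $s_a \le r$ which forces
$a \subseteq \mathring Z$ and decides $h(k,a)$. For uncountably many $a$,
the value decided is the same. By the ccc, there are distinct $a,b$ among
these such that $s_a$ and $s_b$ have a common extension. That extension
forces $a \cup b \subseteq \mathring Z$ and $h(k,a) = h(k,b)$, which by
$(**)$ contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use the standard theorem on forcing MA
(\cite{ST}; see \cite[Theorem VIII.6.3]{KuB}): if $\kappa$ is regular and
uncountable and $2^{<\kappa} = \kappa$, then some ccc poset forces
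$\MA + 2^{\aleph_0} = \kappa$.

Start with GCH in $\V$, and let $G$ be $\PPP$--generic. Since $\PPP$ is
ccc and has size $\aleph_2$, counting nice names shows that
$2^{\aleph_1} = \aleph_2$ in $\V[G]$. So $\V[G]$ has a ccc extension
satisfying $\MA + 2^{\aleph_0} = \aleph_2$. There, $E$ is weakly Luzin by
Theorem \ref{thm-indes}. By Lemma \ref{lemma-space} and
Theorem \ref{thm-hshl}, applied in that model, $X_E$ is the required
space.
\end{proof}

The same count of names gives $2^{<\kappa} = \kappa$ in $\V[G]$ for every
regular $\kappa \ge \aleph_2$, so the proof works equally well for
$\MA + 2^{\aleph_0} = \kappa$.

\begin{thebibliography}{99}

\bibitem{ARS}
U. Abraham, M. Rubin, and S. Shelah,
On the consistency of some partition theorems for continuous colorings,
and the structure of $\aleph_1$-dense real order types,
\textit{Ann. Pure Appl. Logic} 29 (1985) 123--206.

\bibitem{AT}
U. Abraham and S. Todor\v cevi\'c,
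Martin's axiom and first-countable S- and L-spaces,
\textit{Handbook of Set-Theoretic Topology}, North-Holland, 1984,
pp. 327--346.

\bibitem{AS}
U. Avraham and S. Shelah,
Martin's axiom does not imply that every two $\aleph_1$-dense sets of
reals are isomorphic,
\textit{Israel J. Math.} 38 (1981) 161--176.

\bibitem{En}
R. Engelking, \textit{General Topology}, revised edition,
Heldermann, 1989.

\bibitem{Fil}
V. V. Filippov, Perfectly normal bicompacta (Russian),
\textit{Dokl. Akad. Nauk SSSR} 189 (1969) 736--739.

\bibitem{Gr}
G. Gruenhage,
Perfectly normal compacta, cosmic spaces, and some partition problems,
\textit{Open Problems in Topology}, North-Holland, 1990, pp. 85--95.

\bibitem{KuB}
K. Kunen, \textit{Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{Ku}
K. Kunen, Locally connected HL compacta, arXiv:0808.2795 (2008).

\bibitem{No}
L. Notaro, Open colorings and Baumgartner's axiom,
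arXiv:2601.01166 (2026).

\bibitem{Ny}
P. Nyikos, Problem K.6, \textit{Topology Proceedings} 7 (1982) 385.

\bibitem{ST}
R. M. Solovay and S. Tennenbaum,
Iterated Cohen extensions and Souslin's problem,
\textit{Ann. of Math.} 94 (1971) 201--245.

\bibitem{So}
L. Soukup, Indestructible properties of S- and L-spaces,
\textit{Topology Appl.} 112 (2001) 245--257.

\end{thebibliography}
\end{document}
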